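\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}^3}
\newcommand{\La}{\Lambda}
\newcommand{\D}{\mathcal{D}^0}
\newcommand{\Pm}{\mathcal{P}^0_-}
\newcommand{\Pp}{\mathcal{P}^0_+}
\newcommand{\hl}{\mathfrak{H}_\Lambda}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\od}{\mathrm{o}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{\textbf{A short proof of charge renormalisation\\ in the Bogoliubov-Dirac-Fock model}}
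\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Bogoliubov-Dirac-Fock model of no-photon quantum electrodynamics, with its exchange term and a sharp ultraviolet cut-off. Sok proved that, at weak coupling and for charges that are not too large, a ground state has an integrable density which obeys a charge renormalisation formula. We give a short proof of this theorem, without Cauchy expansion or fixed point scheme. The proof shows that the statement about the total density needs no smallness assumption. It holds for every stationary state, every coupling constant $\alpha<4/\pi$, every cut-off and every integrable external density of finite Coulomb energy.
\end{abstract}

\section{Introduction}

In units where $\hbar$, $c$ and the bare mass equal $1$, a free relativistic electron is described by the Dirac operator $D^0=-i\boldsymbol{\alpha}\cdot\nabla+\beta$ on $L^2(\RR,\mathbb{C}^4)$. Here $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian matrices whose squares are the identity \cite{Th}. The negative energy states are filled by the Dirac sea. An external charge polarises this sea, and is therefore partly screened.

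The Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI} describes this effect in the Hartree-Fock approximation. Its mathematical theory is due to Hainzl, Lewin, S\'er\'e and Solovej \cite{ptf,mf,at}. One fixes a coupling constant $0\le\alpha<4/\pi$ and a cut-off $\La>0$, and works in the space $\hl$ of spinors with Fourier support in the ball $\cB=B(0,\La)$. The free vacuum is the negative spectral projector $\Pm$ of an operator $\D$ on $\hl$ which solves \cite{ls,mf}
\begin{equation}\label{free}
\D=D^0+\frac{\alpha}{2}\,\frac{\operatorname{sgn}(\D)(x,y)}{|x-y|}.
\end{equation}
Other states are represented by the difference $Q$ between their density matrix and $\Pm$.

Consider a ground state $Q$ of charge $M$ in the field of a density $\nu$ with $\int\nu=Z$. In general $Q$ is not trace-class, so it is not clear that its density $\rho_Q$ is integrable. Gravejat, Lewin and S\'er\'e \cite{gs} proved integrability for the reduced model, which has no exchange term, and computed $\int\rho_Q$. Sok \cite[Theorem 2]{Sok} treated the full model. Assuming that $\alpha$ and $L=\alpha\log\La$ are small, and that $M$ and the Coulomb energy of $\nu$ are $O(\log\La)$, he obtained $\rho_Q\in L^1$ and
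\begin{equation}\label{ren}
\int_{\RR}(\rho_Q-\nu)=\frac{M-Z}{1+f_\La(0)},\qquad f_\La(0)\simeq\frac{2}{3\pi}L,
\end{equation}
where $f_\La$ is the linear response function of the vacuum. His proof is the only one we know. It uses two fixed point schemes built on the Cauchy expansion of the spectral projector. It also requires a long study of the second derivative of $f_\La$, which is delicate because the cut-off makes the domains of integration depend on the variable.

We give a shorter proof, based on three observations.
\begin{enumerate}
\item The $\beta$-component of \eqref{free} implies that the linearised exchange term is a strict contraction for a weighted trace norm, whatever the values of $\alpha$ and $\La$.
\item The linear response is the divergence of a polarisation, which depends linearly on the electric field. Trace norm bounds show that this dependence is given by an integrable matrix kernel, and isotropy turns that kernel into an integrable scalar one. We never differentiate $f_\La$.
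\item The Euler-Lagrange equation, written as a commutator, is quadratic in $Q$. It is enough to substitute it once into itself.
\end{enumerate}
None of these steps needs a small parameter, so \eqref{ren} holds without the restrictions of \cite{Sok}. They are needed only to approximate $f_\La(0)$ and to count the real electrons. We do not address the existence of minimizers or the non-relativistic limit, which are also studied in \cite{Sok}, and our $L^1$ bounds are not uniform in $\La$.

Several ingredients come from earlier work. The plan of isolating the linear response, removing the quadratic term by Furry's theorem \cite{Fu} and improving the integrability of the potential follows \cite{gs}. From \cite{Sok} we take the resummation $\Tb$ of the exchange term, the function $f_\La$, the use of positivity to bound the exchange term in trace norm, and the parity argument on Dirac matrices. The first observation is a Schur test; positivity of a linearised Hartree-Fock operator is also exploited in \cite{GL}. Our treatment of divided differences is standard for double operator integrals \cite{BS}. The role of isotropy is known from \cite{CL}, where integrability is shown to fail in anisotropic crystals.

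Section \ref{model} contains the definitions and the statements. In Section \ref{des} we rewrite the equation of a minimizer and count its electrons. Section \ref{exch} deals with the exchange term and Furry's theorem, and Section \ref{proofs} proves the theorems. Appendix \ref{appA} concerns the regularity of $\D$, and Appendix \ref{appB} the linear response.

\begin{remark}[Conventions]
The Fourier transform $\mathscr{F}u=\wh u$ is unitary, and $\jp{p}=(1+|p|^2)^{1/2}$. Constants denoted by $C$ may depend on $\alpha$, $\La$ and the state. Those implicit in $\lesssim$ and $O(\cdot)$ are universal.
\end{remark}

\begin{remark}[Form of $\D$]
By \cite{mf} (see also \cite[Section 2.1]{at}), $\D$ is the Fourier multiplier $g_0(p)\beta+g_1(p)\,\boldsymbol{\alpha}\cdot p/|p|$, where $g_0,g_1$ are radial and
\begin{equation}\label{g0g1}
|p|\le g_1(p)\le |p|\,g_0(p).
\end{equation}
Put $\gb=(g_0,g_1p/|p|)\in\mathbb{R}^4$, $E=|\gb|$ and $\sigma=\gb/E$. Then \eqref{free} reads
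\begin{equation}\label{gap}
\gb(p)=(1,p)+\frac{\alpha}{4\pi^2}\int_{\cB}\frac{\sigma(q)}{|p-q|^2}\,dq .
\end{equation}
In particular $\gb$ is continuous on $\overline{\cB}$, $g_0\ge1$ and $E\ge\jp{p}$. We use the same letter for a Fourier multiplier and for its symbol. Thus $\D=SE$, with $S=\operatorname{sgn}(\D)=\Pp-\Pm$.
\end{remark}

\section{Description of the model and main results}\label{model}

\paragraph{BDF energy}
Let $\Sch_r$ be the Schatten classes of $\hl$ \cite{Sim}. We split an operator into its diagonal and off-diagonal parts,
\[
A^\dg=\tfrac12(A+SAS),\qquad A^\od=\tfrac12(A-SAS).
\]
An operator $A\in\Sch_2$ has a smooth kernel and a density $\rho_A(x)=\rho[A](x)=\Tr_{\mathbb{C}^4}A(x,x)$. We write $R_A$ for the operator with kernel $A(x,y)/|x-y|$. Both $R_A$ and multiplication operators are always compressed to $\hl$. We set
\[
\Ex[A]=\iint\frac{|A(x,y)|^2}{|x-y|}\,dx\,dy,\qquad
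\|\rho\|_{\cC}^2=4\pi\int\frac{|\wh\rho(k)|^2}{|k|^2}\,dk,\qquad v_\rho=\rho*\frac1{|\cdot|},
\]
and $\cC$ is the space of densities with $\|\rho\|_\cC<\infty$. For $\rho\in\cC$ we have $v_\rho\in\dot H^1\subset L^6$.

Throughout, $\nu\in L^1\cap\cC$ is real and $Z=\int\nu$. The set of states is
\[
\mathcal{K}=\{Q=Q^*\in\Sch_2:\ Q^\dg\in\Sch_1,\ -\Pm\le Q\le\Pp\},
\]
and the charge of a state is $\Tr_0Q=\Tr Q^\dg$. Every state satisfies $\rho_Q\in\cC$ \cite[Lemma 1]{at}. Its energy is
\[
\mathcal{E}^\nu_{\rm BDF}(Q)=\Tr(\D Q^\dg)+\frac\alpha2\Big(\|\rho_Q-\nu\|_\cC^2-\|\nu\|_\cC^2-\Ex[Q]\Big),
\]
and $E^\nu_{\rm BDF}(M)$ is the infimum of the energy under the constraint $\Tr_0Q=M$. The mean-field operator is
\[
D_Q=\D+\alpha W,\qquad W=v_{\rho_Q-\nu}-R_Q .
\]
We call $Q\in\mathcal{K}$ \emph{stationary} if
\begin{equation}\label{stat}
[D_Q,\,Q+\Pm]=0 .
\end{equation}
By \cite[Proposition 1]{at}, a minimizer for $E^\nu_{\rm BDF}(M)$ with $M\in\mathbb{Z}$ satisfies
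\begin{equation}\label{scf}
Q+\Pm=\chi_{(-\infty,\mu]}(D_Q)
\end{equation}
for some $\mu\in\mathbb{R}$. For $M\notin\mathbb{Z}$, a multiple of the projector onto one eigenvector of $D_Q$ is subtracted from the right side. So all minimizers are stationary.

\paragraph{The linear response}
The equation $EX+XE=A$ has the unique solution
\[
X=\cI(A):=\int_0^\infty e^{-tE}Ae^{-tE}\,dt .
\]
The map $\cI$ divides the Fourier kernel by $E(p)+E(q)$, and it is bounded on every $\Sch_r$. Define
\[
F_{1,0}(A)=\cI(R_A^\od),\qquad \Tb=\sum_{n\ge0}(\alpha F_{1,0})^n,\qquad G(A)=\alpha\,\Tb\,\cI(A^\od).
\]
The operator $G(A)$ depends only on $A^\od$, and it is off-diagonal.

\begin{lem}\label{lemT}
For $1\le r\le2$, the series $\Tb$ converges in norm as a map on $\Sch_r$. In particular $G$ is bounded on $\Sch_r$. For off-diagonal $A\in\Sch_2$,
\begin{equation}\label{pos}
\alpha\jp{A,\cI(A)}_{\Sch_2}\le\jp{A,G(A)}_{\Sch_2}\le\frac{\alpha}{1-\alpha\pi/4}\jp{A,\cI(A)}_{\Sch_2}.
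\end{equation}
\end{lem}

The next lemma says that the off-diagonal part of a potential depends only on its gradient, and that the density of an off-diagonal operator is a divergence.

\begin{lem}\label{lemdiv}
For $j=1,2,3$ there are linear maps $\Phi_j:L^r\to\Sch_r$ and $J_j:\Sch_r\to L^r$, bounded for all $1\le r\le2$ and commuting with translations, such that
\[
\zeta^\od=\sum_j\Phi_j(\partial_j\zeta)\quad(\zeta\in\dot H^1),\qquad
\rho_A=-\operatorname{div}J(A)\quad(A=A^\od\in\Sch_2).
\]
The operator $\Phi_j(\zeta)$ depends only on the restriction of $\wh\zeta$ to $2\cB$, and $J_j(A)$ has Fourier support in $2\overline{\cB}$.
\end{lem}

By these two lemmas, $G(v_\rho)\in\Sch_2$ is well defined for $\rho\in\cC$.

\begin{pro}\label{prof}
There is a radial function $h_\La\in L^1(\RR)$ such that $f_\La(k)=\int h_\La(x)e^{-ik\cdot x}dx$ is nonnegative and
\begin{equation}\label{resp}
\mathscr{F}\big(\rho[G(v_\rho)]\big)=f_\La\,\wh\rho\qquad\text{for all }\rho\in\cC .
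\end{equation}
If $\La\ge1$ and both $\alpha$ and $L=\alpha\log\La$ are small enough, then $f_\La(0)=\frac{2}{3\pi}L+O(\alpha+L^2)$.
\end{pro}

Lemma \ref{lemT} is proved in Section \ref{exch}, Lemma \ref{lemdiv} in Appendix \ref{appA} and Proposition \ref{prof} in Appendix \ref{appB}.

\paragraph{Main theorems}

\begin{theo}[Charge renormalisation]\label{thm1}
Let $0\le\alpha<4/\pi$, $\La>0$ and $\nu\in L^1\cap\cC$. Let $Q\in\mathcal{K}$ be stationary, with charge $M=\Tr_0Q$. Then $\rho_Q\in L^1(\RR)$ and
\[
\int_{\RR}(\rho_Q-\nu)=\frac{M-Z}{1+f_\La(0)}.
\]
\end{theo}

Separating the real electrons from the polarised vacuum gives Sok's theorem.

\begin{theo}[Charge of the polarised vacuum]\label{thm2}
For every $K>0$ there are $\alpha_0,L_0>0$ with the following property. Let $\La\ge1$, $\alpha\le\alpha_0$ and $\alpha\log\La\le L_0$. Let $M\in\mathbb{N}$ and assume $M,\|\nu\|_\cC^2\le K\log\La$. Then every minimizer for $E^\nu_{\rm BDF}(M)$ has the form $Q=\gamma+N$, where
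\[
\gamma=\chi_{(-\infty,0)}(D_Q)-\Pm,\qquad N=\chi_{(0,\mu]}(D_Q),
\]
and $N$ has rank $M$. Moreover $\rho_\gamma\in L^1(\RR)$ and
\[
\int_{\RR}\rho_\gamma=-\frac{f_\La(0)}{1+f_\La(0)}\,(M-Z).
\]
\end{theo}

\begin{remark}
In the notation of \cite{Sok}, $G(v_\rho)=-\alpha\Tb[Q_{0,1}(\rho)]$, so $f_\La$ is the function of \cite[Proposition 1]{Sok}. The formula in \cite[Theorem 2]{Sok} is printed with $\alpha f_\La(0)$ in place of $f_\La(0)$. With the normalisation of that proposition, the factor $\alpha$ is already part of $f_\La$.
\end{remark}

\paragraph{Tools}
The cut-off gives, for $1\le r\le\infty$ and $1\le r'\le2$,
\begin{equation}\label{tools}
\|\zeta\|_{\Sch_r}\le C\|\zeta\|_{L^r},\qquad
\|\rho_A\|_{L^{r'}}\le C\|A\|_{\Sch_{r'}},\qquad
\|R_A\|_{\Sch_{r'}}\le C\|A\|_{\Sch_{r'}}.
\end{equation}
Indeed, let $\Pi$ be the projector onto $\hl$. The operator $\Pi|\zeta|^{1/2}$ has Hilbert-Schmidt norm $C\|\zeta\|_{L^1}^{1/2}$, which gives the first bound for $r=1$. The case $r=\infty$ is obvious and the others follow by interpolation. The second bound follows by duality from $\int\zeta\rho_A=\Tr(\zeta A)$. The third follows from
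\begin{equation}\label{Rrep}
R_A=\frac1{2\pi^2}\int_{|\ell|<2\La}U_\ell AU_\ell^*\,\frac{d\ell}{|\ell|^2},\qquad U_\ell=\Pi e^{i\ell\cdot x}\Pi .
\end{equation}
Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$, applied in either variable of the kernel, gives
\begin{equation}\label{kato}
0\le\jp{A,R_A}_{\Sch_2}=\Ex[A]\le\frac\pi2\min\big\{\Tr(A^*EA),\,\Tr(AEA^*)\big\}.
\end{equation}
Finally we use Wiener's lemma \cite[Chapter 11]{Ru}: if $f\in\mathscr{F}L^1$ and $1+f$ has no zero, then $(1+f)^{-1}-1\in\mathscr{F}L^1$.

\section{Description of minimizers}\label{des}

\subsection{The equation for the off-diagonal part}

Let $Q$ be stationary and put $\varrho=\rho_Q-\nu$. Define $V$ by
\begin{equation}\label{defV}
\wh V(k)=4\pi|k|^{-2}\,\wh\varrho(k)\,\chi_{2\cB}(k).
\end{equation}
Then $V\in\dot H^1\subset L^6$, and $V$ and $v_\varrho$ define the same bounded operator on $\hl$. We set
\[
X=Q^\od,\qquad Y=G(V),\qquad \cV A=G\big(S[V,A]\big).
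\]
By Lemma \ref{lemT}, $\cV$ is bounded on $\Sch_1$ and on $\Sch_2$. With \eqref{tools} and H\"older's inequality, we also get
\begin{equation}\label{gain}
V\in L^s,\quad A\in\Sch_r,\quad \tfrac1t=\tfrac1r+\tfrac1s\in[\tfrac12,1]\quad\Longrightarrow\quad \cV A\in\Sch_t .
\end{equation}

\begin{lem}\label{lemeq}
There is an off-diagonal operator $X_0\in\Sch_1$ such that
\begin{equation}\label{main}
X=-Y-\cV X+X_0 .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{stat} reads $[\D,Q]+\alpha[W,\Pm]+\alpha[W,Q]=0$. Multiply it on the left by $S$ and take the off-diagonal part. Since $S[\D,X]=EX+XE$ and $S[W,\Pm]=W^\od$, we get
\[
EX+XE-\alpha R_X^\od=-\alpha\big(V-R_{Q^\dg}+S[W,Q]\big)^\od .
\]
Applying $\Tb\cI$ gives \eqref{main} with
\[
X_0=G\big(R_{Q^\dg}-S[V,Q^\dg]+S[R_Q,Q]\big).
\]
The argument of $G$ is trace-class, because $Q^\dg\in\Sch_1$ and $Q,R_Q\in\Sch_2$. Hence $X_0\in\Sch_1$.
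\end{proof}

\subsection{\emph{A priori} estimates}

This subsection is not used in the proof of Theorem \ref{thm1}. Assume $\La\ge1$ and $\eps:=\alpha+L\le\frac12$. By rearrangement, $\int_\cB|p-q|^{-2}\jp{q}^{-1}dq\le4\pi\operatorname{arcsinh}\La\le4\pi(1+\log\La)$. So \eqref{gap} gives $\sup g_0\le1+\frac\eps\pi\sup g_0$, and therefore
\begin{equation}\label{g0small}
1\le g_0\le1+\eps .
\end{equation}

\begin{lem}\label{lemrank}
Under the assumptions of Theorem \ref{thm2}, $Q-\gamma$ equals $\chi_{(0,\mu]}(D_Q)$ and has rank $M$.
\end{lem}

\begin{proof}
Take as a trial state a projector of rank $M$ onto a subspace of $\operatorname{Ran}\Pp$ with Fourier support in $B(0,\delta)$. Its density $n$ satisfies $\|n\|_\cC^2\lesssim M^2\delta$. Letting $\delta\to0$ gives $E^\nu_{\rm BDF}(M)\le g_0(0)M\le2M$.

By \eqref{scf}, $Q+\Pm$ is a projector. Hence $Q^2=SQ^\dg$, and $\Tr(\D Q^\dg)=\Tr(EQ^2)\ge\frac2\pi\Ex[Q]\ge\alpha\Ex[Q]$. The bound on the energy then yields
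\[
\alpha^2\big(\Ex[Q]+\|\varrho\|_\cC^2\big)\le4\alpha M+\alpha^2\|\nu\|_\cC^2\le5KL .
\]
For $\psi\in\hl$, the Cauchy-Schwarz inequality and \eqref{kato} give
\[
\alpha|\jp{\psi,W\psi}|\le\alpha\big(\|\varrho\|_\cC+\Ex[Q]^{1/2}\big)\,\big\||\psi|^2\big\|_\cC\lesssim\sqrt{KL}\,\jp{\psi,E\psi}.
\]
So for $L_0$ small, the quadratic form of $D_Q$ is at least $\frac12$ on $\operatorname{Ran}\Pp$ and at most $-\frac12$ on $\operatorname{Ran}\Pm$. This has two consequences.

First, $\operatorname{Re}\jp{S\psi,D_Q\psi}\ge\frac12\|\psi\|^2$, so $D_Q$ is invertible. As $W$ is compact, $\gamma$ is compact by the continuous functional calculus. Second, $\pm1$ are not eigenvalues of $\gamma$. Indeed, an eigenvector would lie in $\operatorname{Ran}\mathcal{P}^0_\pm$ and in the spectral subspace of $D_Q$ of the opposite sign. Thus $\|\gamma\|<1$.

By \eqref{scf}, $Q-\gamma$ is $\chi_{(0,\mu]}(D_Q)$ if $\mu\ge0$ and $-\chi_{(\mu,0)}(D_Q)$ otherwise. It is compact, so it has finite rank, and $\gamma\in\Sch_2$. Now a Hilbert-Schmidt difference of projectors $P-\Pm$ with norm less than $1$ has a trace-class diagonal part and $\Tr_0(P-\Pm)=0$ \cite[Lemma 2]{ptf}. Therefore $\Tr(Q-\gamma)=M\ge0$, which proves the lemma.
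\end{proof}

\section{The operator $F_{1,0}$}\label{exch}

\subsection{Proof of Lemma \ref{lemT}}

\paragraph{In $\Sch_1$}
We use the equivalent norm $\|A\|_*=\|g_0^{1/2}Ag_0^{1/2}\|_{\Sch_1}$ and put $\kappa=1-1/\sup g_0<1$. For $u\in\hl$, the first component of \eqref{gap} gives
\begin{align*}
\frac{\alpha}{2\pi^2}\int_0^\infty\!\!\int\big\|g_0^{1/2}e^{-tE}U_\ell u\big\|^2\,\frac{d\ell\,dt}{|\ell|^2}
&=\int_\cB|\wh u(q)|^2\,\frac{\alpha}{4\pi^2}\int_\cB\frac{g_0(p)\,dp}{E(p)|p-q|^2}\,dq\\
&=\int_\cB(g_0-1)|\wh u|^2\ \le\ \kappa\,\|g_0^{1/2}u\|^2 .
\end{align*}
Let $A=|u\rangle\langle u'|$. By \eqref{Rrep}, $\cI(R_A)$ is an integral of the rank-one operators $|e^{-tE}U_\ell u\rangle\langle e^{-tE}U_\ell u'|$. The Cauchy-Schwarz inequality in $(t,\ell)$ gives
\[
\|\alpha\cI(R_A)\|_*\le\kappa\,\|g_0^{1/2}u\|\,\|g_0^{1/2}u'\|=\kappa\|A\|_* .
\]
This extends to every $A\in\Sch_1$ by the singular value decomposition of $g_0^{1/2}Ag_0^{1/2}$. Taking the off-diagonal part does not increase $\|\cdot\|_*$, because $S$ is unitary and commutes with $g_0$. Hence $\|\alpha F_{1,0}(A)\|_*\le\kappa\|A\|_*$.

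\paragraph{In $\Sch_2$}
On this Hilbert space $\cI$ is positive and invertible, and it commutes with the orthogonal projection $\mathsf{P}:A\mapsto A^\od$. Write $\mathsf{R}A=R_A$ and $H=\alpha\cI^{1/2}\mathsf{R}\,\cI^{1/2}$. By \eqref{kato}, $0\le\mathsf{R}\le\frac\pi4\cI^{-1}$, so $0\le H\le\alpha\pi/4<1$. Since $\alpha F_{1,0}=\cI^{1/2}\mathsf{P}H\cI^{-1/2}$, the powers of $\alpha F_{1,0}$ decay geometrically. On off-diagonal operators $G=\alpha\cI^{1/2}(1-\mathsf{P}H\mathsf{P})^{-1}\cI^{1/2}$, which gives \eqref{pos}.

The powers of $\alpha F_{1,0}$ thus decay geometrically on $\Sch_1$ and on $\Sch_2$. By interpolation they do so on $\Sch_r$ for $1\le r\le2$. \qed

\subsection{Furry's theorem}

\begin{lem}\label{lemfurry}
In the notation of Section \ref{des}, $\rho[\cV Y]=0$.
\end{lem}

\begin{proof}
The unitary matrix $\Gamma=\alpha_1\alpha_2\alpha_3\beta$ anticommutes with the four Dirac matrices. The conjugation $A\mapsto\Gamma A\Gamma^{-1}$ therefore sends $S$ to $-S$, while it fixes $E$ and $V$. It commutes with $\cI$, $\mathsf{R}$ and $\mathsf{P}$, hence with $G$. So it fixes $Y=G(V)$ and changes the sign of $\cV Y=G(S[V,Y])$. But conjugation by a constant matrix does not change the density.
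\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{proofs}

\subsection{Proof of Theorem \ref{thm1}}

We take the density of $Q=Q^\dg+X$, using \eqref{main}. By Proposition \ref{prof}, $\mathscr{F}(\rho_Y)=f_\La\wh\varrho$. Therefore
\begin{equation}\label{dens}
(1+f_\La)\,\wh\varrho=\mathscr{F}\big(\rho[Q^\dg+X_0]-\nu-\rho[\cV X]\big).
\end{equation}

\paragraph{Step 1: $V\in L^4$}
Since $V\in L^6$ and $X\in\Sch_2$, \eqref{gain} gives $\cV X\in\Sch_{3/2}$. This operator is off-diagonal, so by Lemma \ref{lemdiv} its density is $-\operatorname{div}J$ with $J\in L^{3/2}$. By the Hausdorff-Young inequality, $\wh J\in L^3$. The other two terms on the right of \eqref{dens} are in $L^1$, and $f_\La\ge0$. Thus \eqref{defV} gives
\[
|\wh V(k)|\le C\big(|k|^{-2}+|k|^{-1}|\wh J(k)|\big)\chi_{2\cB}(k).
\]
On $2\cB$ we have $|k|^{-2}\in L^{4/3}$ and $|k|^{-1}\in L^{12/5}$, and $\frac5{12}+\frac13=\frac34$. So $\wh V\in L^{4/3}$, and $V\in L^4$.

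\paragraph{Step 2: conclusion}
Now \eqref{gain} gives $\cV X\in\Sch_{4/3}$, and then $\cV^2X\in\Sch_1$. Applying $\cV$ to \eqref{main}, we have $\cV X=-\cV Y-\cV^2X+\cV X_0$. By Lemma \ref{lemfurry}, \eqref{dens} becomes
\[
(1+f_\La)\,\wh\varrho=\mathscr{F}(\rho_A-\nu),\qquad A=Q^\dg+X_0+\cV^2X-\cV X_0\in\Sch_1 .
\]
Since $\rho_A-\nu\in L^1$ and $1+f_\La\ge1$, Wiener's lemma shows that $\varrho\in L^1$. The last three terms of $A$ are off-diagonal and trace-class, so they have zero trace. Hence $\int\rho_A=\Tr Q^\dg=M$. Evaluating at $k=0$ gives $(1+f_\La(0))\int\varrho=M-Z$. \qed

\subsection{Proof of Theorem \ref{thm2}}

The decomposition is Lemma \ref{lemrank}, and it gives $\rho_N\in L^1$ with $\int\rho_N=M$. By Theorem \ref{thm1}, $\rho_\gamma=\rho_Q-\rho_N$ is integrable and
\[
\int\rho_\gamma=\frac{M-Z}{1+f_\La(0)}+Z-M=-\frac{f_\La(0)}{1+f_\La(0)}\,(M-Z).\tag*{\qed}
\]

\appendix

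\section{Estimates on $\D$}\label{appA}

\subsection{Regularity of the sign}

\begin{lem}\label{lemreg}
There are $a,b\in C^1_c(\mathbb{R})$, whose derivatives have integrable Fourier transforms, such that $\sigma(p)=\big(a(|p|^2),\,b(|p|^2)p\big)$ on $\overline{\cB}$.
\end{lem}

\begin{proof}
Put $w(y)=|y|^{-2}$ and $\Delta_\xi u(p)=u(p+\xi)+u(p-\xi)-2u(p)$. By scaling,
\[
\int_{\RR}|w(y+\xi)-w(y)|\,|y|^{-1/8}dy=C|\xi|^{7/8},\qquad
\int_{\RR}|\Delta_\xi w(y)|\,|y|^{7/8}dy=C|\xi|^{15/8},
\]
both integrals being convergent. The first identity and \eqref{gap} show that $\gb$, and hence $\sigma$, belongs to $C^{0,7/8}(\overline\cB)$.

Let $p\pm\xi\in\overline\cB$, and let $\pi_p$ be the orthogonal projection of $\mathbb{R}^4$ onto $\sigma(p)^\perp$. The map $z\mapsto z/|z|$ has derivative $\pi_p/E(p)$ at $\gb(p)$, and its second derivative is bounded on $\{z_0\ge1\}$. Taylor's formula gives
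\[
|\Delta_\xi\sigma(p)|\le|\pi_p\Delta_\xi\gb(p)|+C|\xi|^{7/4}.
\]
As $\pi_p\sigma(p)=0$, \eqref{gap} and the second identity give
\[
|\pi_p\Delta_\xi\gb(p)|=\frac{\alpha}{4\pi^2}\Big|\int_\cB\Delta_\xi w(p-q)\,\pi_p\big(\sigma(q)-\sigma(p)\big)\,dq\Big|\le C|\xi|^{15/8}.
\]
So $|\Delta_\xi\sigma|\le C|\xi|^{7/4}$. On a compact interval, a continuous function with such second differences is of class $C^{1,3/4}$ \cite[Chapter 2, \S9]{DL}. This applies to the restriction of $\sigma$ to a diameter of $\overline\cB$.

The symmetry of $\gb$ defines $a$ and $b$ on $(0,\La^2]$, and we have shown that they are $C^{1,3/4}$ away from $0$. In the open ball, convolution with $w$ (a multiple of $|\nabla|^{-1}$) gains one derivative in local H\"older spaces. Iterating \eqref{gap} shows that $\sigma$ is smooth there. Thus $a(t^2)$ and $tb(t^2)$ are smooth functions of $t$ near $0$, even and odd respectively, and so $a$ and $b$ are smooth up to $0$.

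Extend $a$ and $b$ to compactly supported $C^{1,3/4}$ functions on $\mathbb{R}$. Then $a',b'\in H^{2/3}(\mathbb{R})$, so their Fourier transforms are integrable.
\end{proof}

\begin{remark}
The projection $\pi_p$ is needed. At distance $d$ from $\partial\cB$, the function $w*\chi_\cB$ has a singularity of type $d\log d$. For $\alpha>0$ this is inherited by $\gb$, but only in the direction of $\sigma$. For this reason we do not use the bounds on derivatives of $\gb$ up to the boundary stated in \cite[Appendix C]{Sok}.
\end{remark}

\subsection{Proof of Lemma \ref{lemdiv}}

By Lemma \ref{lemreg},
\[
S(p)-S(q)=\big(a(|p|^2)-a(|q|^2)\big)\beta+\big(b(|p|^2)-b(|q|^2)\big)\boldsymbol\alpha\cdot p+b(|q|^2)\,\boldsymbol\alpha\cdot(p-q).
\]
Writing $a'(t)=\int e^{i\omega t}\varphi(\omega)\,d\omega$ with $\varphi\in L^1$, we have
\[
a(|p|^2)-a(|q|^2)=(p-q)\cdot(p+q)\int_0^1\!\!\int_{\mathbb{R}}e^{is\omega|p|^2}e^{i(1-s)\omega|q|^2}\varphi(\omega)\,d\omega\,ds,
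\]
and similarly for $b$. Since $1-S(p)S(q)=S(p)(S(p)-S(q))$, it follows that
\begin{equation}\label{sep}
\tfrac12\big(1-S(p)S(q)\big)=\sum_ji(p_j-q_j)\int m_{j,\tau}(p)\,n_{j,\tau}(q)\,d\lambda(\tau),\qquad p,q\in\cB,
\end{equation}
for a finite measure $\lambda$ and uniformly bounded matrix functions $m_{j,\tau},n_{j,\tau}$. Viewing these as Fourier multipliers, we set
\[
\Phi_j(\zeta)=\int m_{j,\tau}\,\zeta\,n_{j,\tau}\,d\lambda(\tau),\qquad
J_j(A)=\int\rho[n_{j,\tau}Am_{j,\tau}]\,d\lambda(\tau).
\]
The bounds follow from \eqref{tools}. The statements on translations and Fourier supports are clear.

The Fourier kernel of $\zeta^\od$ is $(2\pi)^{-3/2}\wh\zeta(p-q)$ times the left side of \eqref{sep}. So $\zeta^\od=\sum_j\Phi_j(\partial_j\zeta)$ for Schwartz functions, and by density for $\zeta\in\dot H^1$. If $A\in\Sch_2$ is off-diagonal and $\zeta$ is a Schwartz function, then
\[
\int\zeta\rho_A=\Tr(\zeta^\od A)=\sum_j\int\partial_j\zeta\;J_j(A).\tag*{\qed}
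\]

\section{Proof of Proposition \ref{prof}}\label{appB}

\paragraph{An integrable matrix kernel}
By Lemmas \ref{lemT} and \ref{lemdiv}, the maps $J_iG\Phi_j$ are bounded on $L^1$ and on $L^2$, and they commute with translations. Fix a Schwartz function $\eta$ with $\wh\eta=(2\pi)^{-3/2}$ on $2\cB$, and put $\Xi_{ij}=J_iG\Phi_j(\eta)$. This function is integrable. It is also smooth, since its Fourier support is compact. As $\Phi_j(\zeta)=\Phi_j(\zeta*\eta)$, we have $J_iG\Phi_j(\zeta)=\Xi_{ij}*\zeta$, first for $\zeta\in L^1\cap L^2$ and then for $\zeta\in L^2$. Lemma \ref{lemdiv} now gives
\[
\rho[G(\zeta)]=-\sum_{i,j}\partial_i\big(\Xi_{ij}*\partial_j\zeta\big),\qquad\zeta\in\dot H^1 .
\]
Taking $\zeta=v_\rho$, we obtain \eqref{resp} with
\begin{equation}\label{fXi}
f_\La(k)=4\pi(2\pi)^{3/2}\,\frac{k\cdot\wh\Xi(k)k}{|k|^2},\qquad k\ne0 .
\end{equation}

\paragraph{Isotropy}
Rotations act on spinors by unitaries that commute with $\D$ \cite{Th}. Conjugation by them commutes with $G$, so $f_\La$ is radial. Consequently \eqref{fXi} remains true if $\Xi(x)$ is replaced by the average of $O^T\Xi(Ox)O$ over $O\in\mathrm{O}(3)$. We may thus assume that
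\[
\Xi_{ij}(x)=c_0(|x|)\,\delta_{ij}+c_2(|x|)\,\frac{x_ix_j}{|x|^2},
\]
where $c_0,c_2$ are smooth, $c_2(0)=0$ and $\int_0^\infty(|c_0|+|c_2|)t^2dt<\infty$. Define
\[
h(x)=c_0(|x|)+c_2(|x|)-2\int_{|x|}^\infty\frac{c_2(s)}{s}\,ds .
\]
Then $h\in L^1(\RR)$, because
\[
\int_0^\infty t^2\int_t^\infty\frac{|c_2(s)|}{s}\,ds\,dt=\frac13\int_0^\infty|c_2(s)|s^2\,ds .
\]
The function $h$ is locally Lipschitz, and
\[
\sum_j\partial_j\Xi_{ij}=\Big(c_0'+c_2'+\frac{2c_2}{|x|}\Big)\frac{x_i}{|x|}=\partial_ih .
\]
Hence $k\cdot\wh\Xi(k)k=|k|^2\wh h(k)$, and we can take $h_\La=4\pi h$.

\paragraph{Positivity}
For a Schwartz function $\zeta$, we have
\[
\jp{\zeta^\od,G(\zeta^\od)}_{\Sch_2}=\int\overline\zeta\,\rho[G(\zeta)]=\int\frac{|k|^2}{4\pi}f_\La|\wh\zeta|^2,\qquad
\jp{\zeta^\od,\cI(\zeta^\od)}_{\Sch_2}=\int\frac{|k|^2}{4\pi}B_\La|\wh\zeta|^2 .
\]
The second identity is read off from the Fourier kernel of $\zeta^\od$, with
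\[
B_\La(k)=\frac{1}{2\pi^2|k|^2}\int_{q,\,q+k\in\cB}\frac{|\sigma(q+k)-\sigma(q)|^2}{E(q+k)+E(q)}\,dq .
\]
As $\zeta$ is arbitrary, \eqref{pos} gives
\begin{equation}\label{sandwich}
0\le\alpha B_\La\le f_\La\le\frac{\alpha B_\La}{1-\alpha\pi/4}.
\end{equation}
This completes the proof of everything used for Theorems \ref{thm1} and \ref{thm2}.

\paragraph{The value at the origin}
Assume that $\La\ge1$ and that $\eps=\alpha(1+\log\La)$ is small. Since $\sigma\in C^1(\overline\cB)$, dominated convergence and rotation invariance give
\[
B_\La(0):=\lim_{k\to0}B_\La(k)=\frac1{12\pi^2}\int_\cB\frac{|\nabla\sigma|^2}{E}=\frac1{12\pi^2}\int_\cB\frac{|\pi_p\nabla\gb|^2}{E^3}.
\]
Put $\mathbf{e}(p)=\gb(p)-(1,p)$. By \eqref{g0g1} and \eqref{g0small}, $|\mathbf{e}|\le\eps\jp{p}$. Therefore
\[
\frac{|\pi_p\nabla\gb|^2}{E^3}=\frac{2+\jp{p}^{-2}+O\big(\eps+|\nabla\mathbf{e}|+|\nabla\mathbf{e}|^2\big)}{\jp{p}^3}.
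\]
To bound $\nabla\mathbf{e}$ on $\cB\cap B(0,t)$ for $t\ge1$, split the integral in \eqref{gap} at $|q|=2t$. Convolution with $\nabla w$ is a multiple of the Riesz transform, so the inner part contributes $O(\alpha t^{3/2})$ in $L^2$. The outer part contributes $O(L)$ pointwise. Summing over dyadic values of $t$, we get
\[
\int_\cB\jp{p}^{-3}|\nabla\mathbf{e}|^2\lesssim\eps^2(1+\log\La).
\]
With the Cauchy-Schwarz inequality this yields $\alpha B_\La(0)=\frac2{3\pi}L+O(\alpha+\eps^2)$. By \eqref{sandwich}, $f_\La(0)=\frac2{3\pi}L+O(\alpha+L^2)$. \qed

\end{document}
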